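# A one-page proof of the Dehn twist formula for Kauffman bracket skein modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsuji proved that the Dehn twist along a simple closed curve $c$ acts on completed Kauffman bracket skein modules as $\exp\sigma\big(\frac{A^{-1}-A}{4\log(-A)}\operatorname{arccosh}^2(-c/2)\big)$. We prove this directly from the skein relation. Lowering $c$ through a tangle gives three relations in a commutative Laurent polynomial ring. Reduced modulo $A+1$, they show that the logarithm of the twist converges. Added up, they give the formula.

## 1. The theorem

Let $\Sigma$ be a compact connected oriented surface, possibly closed. Let $J\subset\partial\Sigma$ be finite, and put $R=\mathbb Q[A^{\pm1}]$. The skein module $M=\mathcal S(\Sigma,J)$ is the $R$-module spanned by isotopy classes of unoriented framed tangles in $\Sigma\times[0,1]$ with one endpoint over each point of $J$, modulo the Kauffman relations:

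- a crossing equals $A$ times the smoothing in which the understrand turns right, plus $A^{-1}$ times the smoothing in which it turns left;
- a trivial circle equals $-A^2-A^{-2}$.

Diagrams carry the vertical framing. Stacking, with the left factor on top, makes $S=\mathcal S(\Sigma,\emptyset)$ an algebra and $M$ an $S$-bimodule. For $y\in S$ and $v\in M$ put
$$\sigma(y)v=\frac{yv-vy}{A^{-1}-A}.$$
This is well defined, because a crossing change alters a skein by a multiple of $A-A^{-1}$, and because $M$ is free over $R$. A basis is given by the isotopy classes of crossingless diagrams without trivial circles [P, §3].

Let $c$ be a simple closed curve, also regarded as an element of $S$, and let $t$ be the right-handed Dehn twist along $c$. Fix a two-sided ideal $\mathfrak m\subset S$ such that
$$t(\mathfrak m)=\mathfrak m,\qquad A+1\in\mathfrak m,\qquad c+2\in\mathfrak m. \tag{$*$}$$
Tsuji takes $\mathfrak m=\ker\epsilon$, where the augmentation $\epsilon:S\to\mathbb Q$ sends $A$ to $-1$ and a $k$-component link to $(-2)^k$. This ideal satisfies $(*)$. Set
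$$\widehat S=\varprojlim S/\mathfrak m^n,\qquad \widehat M=\varprojlim M/\mathfrak m^nM .$$

We recall why $\sigma$ extends to the completions. Since $yv\equiv vy$ modulo $(A+1)M$, we have $M\mathfrak m=\mathfrak mM$. The identities
$$\sigma(yy')v=y\,\sigma(y')v+(\sigma(y)v)\,y',\qquad \sigma(y)(y'v)=(\sigma(y)y')\,v+y'\,\sigma(y)v$$
then show, by induction on $n$, that $\sigma(y)v\in\mathfrak m^nM$ whenever $y\in\mathfrak m^{n+1}$ or $v\in\mathfrak m^{n+1}M$. So $\sigma$ extends to a continuous map $\widehat S\times\widehat M\to\widehat M$.

Put $h=\log(-A)$, so that $\mathbb Q[[A+1]]=\mathbb Q[[h]]$, $A=-e^h$ and $A^{-1}-A=2\sinh h$. The series $f(z)=\operatorname{arccosh}^2(-z/2)\in\mathbb Q[[z+2]]$ is defined by
$$f(-2\cosh w)=w^2. \tag{1}$$
It exists and is unique because $2-2\cosh w=-w^2-w^4/12-\cdots$ is a series in $w^2$ with nonzero linear term. Finally, put
$$L(z)=\frac{A^{-1}-A}{4h}\,f(z)\in\mathbb Q[[h,z+2]].$$

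**Theorem.** *For all $\Sigma$, $J$, $c$ and every ideal $\mathfrak m$ satisfying $(*)$:*

(a) *For every $v\in M$ and every $n$, we have $(1-t)^jv\in\mathfrak m^nM$ for all large $j$.*

(b) *The series $\log t=-\sum_{j\ge1}(1-t)^j/j$ converges on $\widehat M$, and*
$$\log t=\sigma(L(c)),\qquad t=\exp\sigma(L(c)).$$

For $\mathfrak m=\ker\epsilon$ this is the main theorem of Tsuji [T, Theorem 4.1] in full. In his terminology, (a) says that $t\in\check{\mathcal M}(\Sigma)$, and (b) says that $L(c)$ is a skein representative of $t$.

## 2. Previous work and what is new

Tsuji's theorem quantizes the formula of Kawazumi–Kuno [KK] and Massuyeau–Turaev [MT] for the action of a Dehn twist on the completed group ring of $\pi_1(\Sigma)$. An analogous relation between Dehn twists and length operators in quantum Teichmüller theory is due to Kashaev [K].

The only earlier proof I know is Tsuji's, and the survey [KMT, Theorem 7.7] quotes the result from [T]. There is also a HOMFLY-PT version [T2]. Karuo and Tsuji [KT] recently simplified the proof of that version using a formality theorem based on the Kontsevich integral.

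**The contribution of this paper is a simpler proof.** It keeps the two geometric observations in Tsuji's argument: the strands crossing $c$ can be put at different heights, and a crossing of $c$ with one strand resolves into two twists. The second appears earlier in Lê [Le, §2.2]. Both proofs end with a difference of two squares.

The new step is to record these observations, before any completion, as the relations (3) below for a single linear map from a commutative ring to $M$. These relations replace the three constructions that make up most of the proof in [T, §4].

| Task | In [T] | Here |
|---|---|---|
| Localizing near $c$ | Cut $\Sigma$ and build gluing maps for the skein modules of the pieces, compatible with the filtrations, $t$ and $\sigma$. Treat separating and non-separating curves separately. | One map $\Phi$ into $M$. No cutting and no auxiliary skein modules. |
| Convergence of $\log t$ | Introduce a second, radial product on skein modules of marked annuli, and estimate powers in these filtered algebras. | Reduce (3) modulo $A+1$. |
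| Computing $\sigma(L(c))$ | Expand $f$ in binomial sums of Chebyshev polynomials, prove a divisibility statement to make this converge, resum four series for one strand, and extend to many strands. | Add up (3) and substitute (1). The series $f$ is never expanded. |

As a by-product, the theorem holds for every ideal satisfying $(*)$, including the ideal generated by $A+1$ and $c+2$ alone. The proof uses no lemma of [T]. The only quoted result is the freeness of $M$, which is already needed to define $\sigma$.

## 3. The proof

Fix a tangle $v$. Choose a diagram of $v$ and a thin annulus $N$ around $c$ such that the diagram meets $N$ in disjoint arcs $r_1,\dots,r_m$, each running across $N$ and crossing $c$ once. Take $t$ to be supported in $N$. If $m=0$, then $tv=v$ and $cv=vc$, so $(\log t)v=0=\sigma(L(c))v$. Assume from now on that $m\ge1$.

### Step 1. Lower $c$ through the tangle

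By a vertical isotopy, make $r_1,\dots,r_m$ horizontal, at strictly decreasing heights. Let $P=R[x_1^{\pm1},\dots,x_m^{\pm1}]$. Define an $R$-linear map $\Phi:P\to M$ by sending $x_1^{k_1}\cdots x_m^{k_m}$ to the tangle obtained from $v$ by replacing each $r_i$ with $t^{k_i}(r_i)$, at the same height. Then
$$\Phi(1)=v,\qquad t\,\Phi(g)=\Phi(x_1\cdots x_m\,g)\quad(g\in P). \tag{2}$$

Add to one of these tangles a horizontal copy of $c$, just above or just below the $i$-th arc. A thin horizontal slab of $N\times[0,1]$ contains only this copy and the arc $t^{k_i}(r_i)$. They cross once, and the two smoothings are $t^{k_i+1}(r_i)$ and $t^{k_i-1}(r_i)$. By the skein relation, adding the copy multiplies the argument of $\Phi$ by
$$a_i=Ax_i+A^{-1}x_i^{-1}\ \ \text{(above)},\qquad b_i=A^{-1}x_i+Ax_i^{-1}\ \ \text{(below)}.$$

A copy above the first arc slides to the top of $\Sigma\times[0,1]$. A copy below the $i$-th arc slides to just above the next arc. A copy below the last arc slides to the bottom. Hence, for all $g\in P$ and $1\le i<m$,
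$$c\,\Phi(g)=\Phi(a_1g),\qquad \Phi(b_ig)=\Phi(a_{i+1}g),\qquad \Phi(b_mg)=\Phi(g)\,c. \tag{3}$$
The rest of the proof is algebra.

### Step 2. Reduce (3) modulo $A+1$

Let $\mathfrak a\subset P$ be the ideal generated by $A+1$, $a_1+2$ and the differences $b_i-a_{i+1}$. By (3), these generators can be pulled out of $\Phi$ as the left factors $A+1$, $c+2$ and $0$ respectively. All of these lie in $\mathfrak m$, so
$$\Phi(\mathfrak a^n)\subset\mathfrak m^nM\qquad\text{for all }n.$$

Modulo $A+1$ we have $a_i+2\equiv b_i+2\equiv-x_i^{-1}(x_i-1)^2$. Therefore
$$\mathfrak a=\big(A+1,\ (x_1-1)^2,\ \dots,\ (x_m-1)^2\big). \tag{4}$$
The $\mathfrak a$-adic completion of $P$ is thus $\mathbb Q[[A+1,x_1-1,\dots,x_m-1]]$. Writing $x_i=e^{u_i}$, we conclude that $\Phi$ extends to a continuous map
$$\Phi:\mathbb Q[[h,u_1,\dots,u_m]]\longrightarrow\widehat M .$$

By (2), $(1-t)^jv=\Phi\big((1-e^{u_1+\dots+u_m})^j\big)$, which tends to $0$. This proves (a) for $v$. Summing the logarithmic series gives
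$$(\log t)\,v=\Phi(u_1+\dots+u_m). \tag{5}$$

### Step 3. Add up (3)

Let $p\in R[z]$. Since $b_i-a_{i+1}$ divides $p(b_i)-p(a_{i+1})$, the relations (3) give
$$p(c)\,v-v\,p(c)=\Phi\big(p(a_1)-p(b_m)\big)=\sum_{i=1}^m\Phi\big(p(a_i)-p(b_i)\big).$$
Each $p(a_i)-p(b_i)$ is divisible in $P$ by $a_i-b_i=(A-A^{-1})(x_i-x_i^{-1})$. Hence
$$\sigma(p(c))\,v=\sum_{i=1}^m\Phi\left(\frac{p(a_i)-p(b_i)}{A^{-1}-A}\right). \tag{6}$$

In the variables $h,u_i$ we have
$$a_i=-2\cosh(u_i+h),\qquad b_i=-2\cosh(u_i-h).$$
Both sides of (6) are defined and continuous for $p\in\mathbb Q[[h,z+2]]$. For the left side, this follows from the continuity of $\sigma$. On the right, $a_i+2$ and $b_i+2$ have no constant term, the numerators vanish at $h=0$, and division by $2\sinh h$ lowers the order of a power series by one. Since $R[z]$ is dense, (6) holds for all such $p$.

Take $p=L$. By (1),
$$\frac{L(a_i)-L(b_i)}{A^{-1}-A}=\frac{(u_i+h)^2-(u_i-h)^2}{4h}=u_i .$$
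Comparing (6) with (5) gives $\sigma(L(c))\,v=(\log t)\,v$.

Tangles span $M$, so (a) holds for every element of $M$. Thus $1-t$ is locally nilpotent on each $M/\mathfrak m^nM$, where $\log t$ is therefore defined and satisfies $\exp(\log t)=t$. In the inverse limit, $\log t$ is a continuous operator on $\widehat M$ with exponential $t$. It agrees with the continuous operator $\sigma(L(c))$ on the dense image of $M$, and hence everywhere. This proves (b). $\blacksquare$

## 4. Remarks

These remarks are not needed for the theorem.

**Rate of convergence.** Let $m,n\ge1$. By (4), every monomial of degree $2n+m-1$ in the elements $x_i-1$ lies in $\mathfrak a^n$. So a tangle $v$ crossing $c$ in $m$ points satisfies $(1-t)^{2n+m-1}v\in\mathfrak m^nM$. This contains the estimate of [T, Lemma 4.2(1)], whose exponent is $2n+m$.

**The series $L$ is forced.** Let $\Sigma$ be the annulus with core $c$, let $J$ have one point on each boundary circle, and let $\mathfrak m=\ker\epsilon=(A+1,c+2)\subset R[c]$. Take $v$ to be an arc across the annulus. The arcs $t^k(v)$ form a basis of $M$, so $\Phi$ is an isomorphism. By (3) it carries $\mathfrak a^n$ onto $\mathfrak m^nM$, so it remains an isomorphism after completion.

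Suppose that $\sigma(p(c))=\log t$ for some $p\in\mathbb Q[[h,z+2]]$, and put $G(w)=(p-L)(-2\cosh w)$. Then (6) gives
$$0=G(u+h)-G(u-h)=2h\Big(1+\tfrac{h^2}{6}\partial_u^2+\cdots\Big)G'(u).$$
The operator in parentheses is invertible on $\mathbb Q[[h,u]]$, so $G'=0$. Hence $p$ differs from $L$ by an element of $\mathbb Q[[h]]$.

**A misprint.** The Taylor expansion of $f$ printed in the arXiv version of [T] lacks a factor $-4^i$ in its $i$-th term. The correct expansion, given in [KMT, §7], is
$$f(z)=-\frac14\sum_{i\ge0}\frac{(i!)^2}{(i+1)(2i+1)!}\,(4-z^2)^{i+1}.$$

## References

[K] R. M. Kashaev, *On the spectrum of Dehn twists in quantum Teichmüller theory*, arXiv:math/0008148.

[KK] N. Kawazumi and Y. Kuno, *The logarithms of Dehn twists*, Quantum Topol. 5 (2014), 347–423.

[KMT] Y. Kuno, G. Massuyeau and S. Tsuji, *Generalized Dehn twists in low-dimensional topology*, arXiv:1909.09496.

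[KT] H. Karuo and S. Tsuji, *Quantized necklace Lie algebras, graded quotients of HOMFLYPT skein algebras, and formality for genus 0 surfaces*, arXiv:2611.38603.

[Le] T. T. Q. Lê, *On Kauffman bracket skein modules at roots of unity*, Algebr. Geom. Topol. 15 (2015), 1093–1117; arXiv:1312.3705.

[MT] G. Massuyeau and V. Turaev, *Fox pairings and generalized Dehn twists*, Ann. Inst. Fourier 63 (2013), 2403–2456.

[P] J. H. Przytycki, *Fundamentals of Kauffman bracket skein modules*, Kobe J. Math. 16 (1999), 45–66; arXiv:math/9809113.

[T] S. Tsuji, *Dehn twists on Kauffman bracket skein algebras*, Kodai Math. J. 41 (2018), 16–41; arXiv:1510.05139. Numbering follows the arXiv version.

[T2] S. Tsuji, *A formula for the action of Dehn twists on HOMFLY-PT skein modules and its applications*, arXiv:1801.00580.
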